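\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title{Physical measures for non-flat interval maps without Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a piecewise analytic unimodal map, with one Lorenz-like singularity and two non-flat critical points, whose pointwise Lyapunov exponent fails to exist at Lebesgue almost every point. The map has an ergodic absolutely continuous invariant probability of positive entropy, and the Lyapunov exponent of this measure is not defined. For the conjugates of tent maps in which measures without exponent were found earlier, we determine all the slopes that admit one.
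\end{abstract}

\maketitle

\section{Introduction}

For smooth interval maps, the existence of Lyapunov exponents is well understood. By a theorem of Przytycki \cite{Prz93}, an ergodic measure has a finite and nonnegative exponent unless it lives on an attracting cycle. Arima \cite{Ari26} recently proved that every $S$-unimodal map with a non-flat critical point has a pointwise exponent Lebesgue almost everywhere. When points of infinite derivative are also allowed, the available versions of Pesin theory assume the integrability of $\log|f'|$, or of the logarithm of the distance to the singular set, see Dobbs \cite{Dob14} and Lima \cite{Lim20}.

These assumptions are not automatic. Dobbs \cite{Dob14} gave an absolutely continuous invariant measure without Lyapunov exponent, for a map with a \emph{flat} critical point. Olivares-Vinales \cite{OV23} found a measure without exponent for a map whose critical points and singularity all obey power laws. His map is conjugate to the Fibonacci tent map, and the result was extended to Fibonacci-like combinatorics by Olivares-Vinales and Yoo \cite{OY26}. In these non-flat examples the measure has zero entropy and is carried by a Cantor set of Hausdorff dimension zero. For expanding maps, measures of positive entropy that violate the integrability assumptions were obtained by Pedreira and Pinheiro \cite{PP22} and by Krzywo\'n \cite{Krz25,Krz26}. For such maps the exponent is always defined, although it can be $+\infty$.

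Here we prove that, within the class of maps of \cite{OV23}, the exponent can fail to exist for an absolutely continuous measure and at Lebesgue almost every point. We also settle the question for all conjugates of tent maps of the kind used in \cite{OV23,OY26}, and show that our example could not have been found among them.

\subsection{Statement of results}
Put $I:=[-1,1]$. A continuous map $f\colon I\to I$ is \emph{unimodal} if it increases up to an interior point $c$, the \emph{turning point}, and decreases after it. As in \cite{OV23}, a point $p$ is a \emph{Lorenz-like singularity} if on each side of $p$, near $p$, the ratio $|f'(x)|/|x-p|^{-\ell^\pm}$ stays between two positive constants, where $\ell^\pm\in(0,1)$. It is a \emph{non-flat critical point} if the same holds with positive powers of $|x-p|$. The set $\cS(f)$ consists of the turning point and the critical points.

The entropy of an invariant probability $\mu$ is denoted by $\ent(\mu)$. Its \emph{Lyapunov exponent} $\chi_\mu(f):=\int\log|f'|\,d\mu$ is \emph{not defined} when the positive and negative parts of $\log|f'|$ both have infinite integral. If the orbit of $x$ avoids $\cS(f)$, put
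\[
\chi_f^-(x):=\liminf_{n\to\infty}\frac1n\log|(f^n)'(x)|,\qquad
\chi_f^+(x):=\limsup_{n\to\infty}\frac1n\log|(f^n)'(x)|.
\]
The \emph{pointwise Lyapunov exponent} $\chi_f(x)$ is their common value, when they agree.

\begin{theo}\label{thm:1}
There is a unimodal map $f\colon I\to I$, analytic on $I\setminus\{0\}$, with a Lorenz-like singularity at its turning point $0$ and exactly two critical points, both non-flat, with the following property. It has an ergodic invariant probability $\tilde\mu$, equivalent to Lebesgue measure on $[f^2(0),f(0)]$, for which Lebesgue almost every point of $I$ is generic, and:
\begin{enumerate}
\item $\chi_{\tilde\mu}(f)$ is not defined.
\item For Lebesgue almost every $x\in I$,
\[ \chi_f^-(x)=-\infty\qquad\text{and}\qquad\chi_f^+(x)=\ent(\tilde\mu)>0. \]
\item $\log\dist(\cdot,\cS(f))\notin L^1(\tilde\mu)$.
\item For $x=0$ and for Lebesgue almost every $x\in I$,
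\[ \limsup_{n\to\infty}\frac{-\log|f^n(x)|}{n}=+\infty. \]
\end{enumerate}
\end{theo}

The four items correspond to those of \cite[Theorem 1]{OV23}. There, the pointwise statement concerns the postcritical Cantor set, and the recurrence statement concerns only the singularity, with a finite rate. By item (4), an absolutely continuous measure of a non-flat map can be degenerate in the sense of Ledrappier \cite{Led81}. By item (2), the theorem of \cite{Ari26} does not extend to this class.

For the second result, let $T_\lambda(x):=\lambda(1-|x|)-1$ with $\lambda\in(1,2]$, and let $X_\lambda$ be its transitive cycle of intervals. This set and the topological Collet--Eckmann condition are recalled in \S\ref{ss:tent}.

\begin{theo}\label{thm:2}
Let $h$ be a homeomorphism of $I$, analytic on $I\setminus\{0\}$, whose only critical point is a non-flat one at $0$. For $\lambda\in(1,2]$ and $f:=h\circ T_\lambda\circ h^{-1}$, the following are equivalent.
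\begin{enumerate}
\item $f$ has a non-atomic invariant probability whose exponent is not defined.
\item $\limsup_{n\to\infty}\frac1n\sum_{i=1}^n-\log|T_\lambda^i(0)|=+\infty$.
\item $T_\lambda$ does not satisfy the topological Collet--Eckmann condition.
\item For every $\eta\in[0,\log\lambda)$, the map $f$ has an ergodic probability of entropy $\eta$ and support $h(X_\lambda)$ whose exponent is not defined.
\end{enumerate}
These slopes form a dense $G_\delta$ subset of $(1,2]$. However, for every $\lambda$ and every ergodic probability of positive entropy, $\chi_f(x)=\log\lambda$ almost everywhere.
\end{theo}

The range of $\eta$ is optimal, because the unique measure of maximal entropy of $T_\lambda$ has bounded density.

\subsection{The example}\label{ss:example}
Let $A$ be a large power of $2$, and put $a:=1/A$ and $b:=2A^4$. Let $\alpha(x):=a$ for $x<0$ and $\alpha(x):=b$ for $x>0$. For small $\e>0$ and $t\in[1-\e,1]$, define $\kappa(0):=0$ and
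\begin{equation}\label{eq:g}
\kappa(x):=|x|^{\alpha(x)}\left(\frac{1+\e}{|x|+\e}\right)^{\alpha(x)-1},\qquad g(x):=t-(1+t)\kappa(x).
\end{equation}
Then $g$ is unimodal, $g(0)=t$ and $g(\pm1)=-1$. Away from $0$ it is close to $T_2$. At $0$ it has infinite derivative from the left and zero derivative from the right.

The map of Theorem \ref{thm:1} is $f:=h\circ g\circ h^{-1}$ with $h(x):=x^{b+1}$, for suitable $A$, $\e$ and $t$. Conjugating by a homeomorphism with a critical point is the device used in \cite{OV23}. The chain rule gives
\begin{equation}\label{eq:chain}
(f^n)'(h(x))=(g^n)'(x)\left(\frac{g^n(x)}{x}\right)^{b}.
\end{equation}
Near $0$, $|g'(x)|$ is comparable to $|x|^{\alpha(x)-1}$. So $0$ is a Lorenz-like singularity of $f$, with $\ell^+=1/(b+1)$ and $\ell^-=1-a/(b+1)$. Elsewhere $f$ is analytic, and $f'$ vanishes only at the two points of $f^{-1}(0)$, to order $b$. The asymmetry $a\neq b$ is essential to our proof. We do not know whether item (2) of Theorem \ref{thm:1} can hold when the left and right orders agree at every point of $\cS(f)$.

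\subsection{Strategy and organization}
We measure closeness to $0$ by a logarithmic \emph{depth}. After the preliminaries of \S\ref{s:prel}, in \S\ref{s:orbit} we choose $t$ so that the orbit of $0$ cuts the range of depths into levels of two kinds. A point in a level of the first kind follows the orbit of $0$ and lands to the left of $0$, where its depth is divided by at least $A$. Levels of the second kind have relative width about $1/A$. From them, points land to the right of $0$, where the depth can be multiplied by $A^3$. Thus a point passes through $r$ consecutive thin levels with probability roughly $A^{-r}$. This is small enough for a finite invariant measure to exist. But the depth reached is $A^{3r}$, far more than the waiting time.

In \S\ref{s:induced} we make this precise through a Lasota--Yorke inequality for an induced map. In \S\ref{s:p1} we deduce the following proposition.

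\begin{prop}\label{prop:1}
For suitable $A$, $\e$ and $t$, the map $g$ has an ergodic invariant probability $\mu$, equivalent to Lebesgue measure on $[g^2(0),g(0)]$, such that:
\begin{itemize}
\item[(i)] If $\mu(\Omega)=1$ and $g^{-1}(\Omega)=\Omega$ up to a countable set, then $\Omega$ has full Lebesgue measure in $I$.
\item[(ii)] For $\mu$-almost every $x$ we have $\chi_g^+(x)=\chi_f^+(h(x))=\ent(\mu)>0$.
\end{itemize}
\end{prop}

In \S\ref{s:p2} we prove the next proposition and derive Theorem \ref{thm:1}.

\begin{prop}\label{prop:2}
For the same parameters, $\liminf_{n\to\infty}\frac1n\log|g^n(x)|=-\infty$ for $x=0$ and for $\mu$-almost every $x$.
\end{prop}

Several ingredients come from earlier work. Following the critical orbit until separation goes back to Benedicks and Carleson \cite{BC85}. Bounded variation methods are due to Lasota and Yorke \cite{LY73}, and were applied to induced maps with critical points and singularities in \cite{ALV09}. Random walks on levels around the turning point appear in the study of wild attractors \cite{BKNvS96,BT15}. Kozlovski and van Strien \cite{KvS20} showed that unequal one-sided orders can produce super-exponential scaling.

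In \S\ref{s:p3}, which does not use \S\S\ref{s:orbit}--\ref{s:p2}, we prove the last proposition and derive Theorem \ref{thm:2}. Put $\psi(x):=\log_\lambda(1/|x|)\in[0,+\infty]$ and $\psi_L:=\min\{\psi,L\}$.

\begin{prop}\label{prop:3}
For $T=T_\lambda$ with $\lambda\in(1,2]$, the following are equivalent.
\begin{itemize}
\item[(i)] There is $M$ with $\sum_{i=0}^{n-1}\psi_n(T^i(x))\le Mn$ for all $x\in I$ and $n\ge1$.
\item[(ii)] The integrals $\int\psi\,d\mu$, over invariant probabilities on $X_\lambda$, are bounded.
\item[(iii)] $\sup_n\frac1n\sum_{i=1}^n\psi(T^i(0))<\infty$.
\item[(iv)] $T$ satisfies the topological Collet--Eckmann condition.
\end{itemize}
\end{prop}

\section{Preliminaries}\label{s:prel}

In \S\S\ref{s:orbit}--\ref{s:p2} we first take $A$ large, then $\e$ small depending on $A$, and then an integer $N$ large depending on both. The letter $C$ and the symbols $O(1)$ and $\asymp$ involve only \emph{absolute} constants. The symbol $o(1)$ denotes a quantity that tends to $0$ as $N\to\infty$ with $A$ and $\e$ fixed, uniformly in all other variables. The letter $M$ denotes constants that may depend on the map.

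\subsection{Variation and distortion}
For a function $\varphi$ on an interval $J$, put $[\varphi]_J:=\sup_J|\varphi|+\Var_J\varphi$. This quantity is submultiplicative, and it is at most $2\sup_J\varphi$ if $\varphi$ is monotone and nonnegative. Moreover, $\Var_I(\varphi1_J)\le2[\varphi]_J$.

Put $U:=[-1/2,1/2]$. For a $C^2$ diffeomorphism $\Psi$ defined on $U$, put $\cN(\Psi):=\sup_U|\Psi''/\Psi'|$. If $\cN(\Psi)\le1$ and $z\in U$, then the function
\[
q(u):=\frac{\Psi'(u)(u-z)}{\Psi(u)-\Psi(z)}=\frac{\Psi'(u)}{\int_0^1\Psi'(z+s(u-z))\,ds}
\]
satisfies
\begin{equation}\label{eq:q}
e^{-1}\le q\le e,\qquad |q'/q|\le2,\qquad [q]_U\le C.
\end{equation}

\subsection{Transfer operators and entropy}
We use the theorems of Ionescu Tulcea--Marinescu \cite{ITM50} and Hennion \cite{Hen93} in the following form.

\begin{lemm}\label{lemm:ITM}
Let $m$ be a finite measure and let $\cL$ be the transfer operator on $L^1(m)$ of a nonsingular map. Let $(\cB,\|\cdot\|)$ be a Banach space, dense in $L^1(m)$, whose closed unit ball is compact in $L^1(m)$. Suppose that
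\begin{equation}\label{eq:LY}
\|\cL\varphi\|\le\tfrac12\|\varphi\|+M\|\varphi\|_{L^1(m)}\qquad\text{for all }\varphi\in\cB.
\end{equation}
Then for every $\varphi\in L^1(m)$ the averages $\frac1n\sum_{i<n}\cL^i\varphi$ converge in $L^1(m)$ to a fixed point of $\cL$ lying in $\cB$. The essential spectral radius of $\cL$ on $\cB$ is at most $1/2$, so $\mathrm{Id}-\cL$ is Fredholm of index zero on $\cB$.
\end{lemm}

The next lemma needs no integrability of the derivative.

\begin{lemm}\label{lemm:upper}
Let $f$ be unimodal, and $C^1$ with nonzero derivative outside a finite set. Let $\mu$ be an ergodic absolutely continuous invariant probability for which the two intervals of monotonicity form a generating partition. Then $\chi_f^+=\ent(\mu)\le\log2$ almost everywhere.
\end{lemm}

\begin{proof}
Let $\varrho$ be the density of $\mu$, and put $J:=|f'|\,(\varrho\circ f)/\varrho\ge1$. Rokhlin's formula says that $\int\log J\,d\mu=\ent(\mu)$, see \cite{PU10}. This is at most $\log 2$, since the generator has two elements. By Birkhoff's theorem, almost everywhere
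\[ \chi_f^+(x)=\ent(\mu)-\liminf_{n\to\infty}\tfrac1n\log\varrho(f^n(x)). \]
The lower limit is at most $0$ by Poincar\'e recurrence. It is at least $0$ by the Borel--Cantelli lemma, because $\mu\{\varrho\circ f^n<e^{-\theta n}\}\le2e^{-\theta n}$ for every $\theta>0$.
\end{proof}

\subsection{Tent maps}\label{ss:tent}
Let $T=T_\lambda$, and let $p$ be the power of $2$ with $\sqrt2<\lambda^p\le2$. There is an interval $X^0$, with $0$ in its interior, on which $T^p$ is linearly conjugate to $T_{\lambda^p}$ restricted to $[T_{\lambda^p}^2(0),T_{\lambda^p}(0)]$. This restriction is topologically mixing, see \cite{BB04}. Put $X_\lambda:=\bigcup_{i<p}T^i(X^0)$, and let $\cM$ be the space of $T$-invariant probabilities on $X_\lambda$.

Entropy is affine and upper semicontinuous on $\cM$, with maximum $\log\lambda$, see \cite{MS80}. By a theorem of Blokh, $T^p|_{X^0}$ has specification, see \cite{Buz97}. Consequently, periodic measures are dense in $\cM$ and some element of $\cM$ has full support \cite{Sig74}. Also, every $\mu\in\cM$ is a limit of ergodic measures whose entropies tend to $\ent(\mu)$, see \cite{PS05}. The slopes for which $0$ is periodic are dense, see \cite{CKY88}.

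Given $r>0$, $x\in I$ and $0\le i<n$, let $W_i^n(x)$ be the component of $T^{-(n-i)}(B(T^n(x),r))$ containing $T^i(x)$. Call $n$ a \emph{$d$-good time} for $x$ if at most $d$ of these $n$ intervals contain $0$. The \emph{topological Collet--Eckmann condition} asks for $r$, $d$ and $P$ such that every $x$ has at least $l$ $d$-good times in $[1,Pl]$, for every $l\ge1$. For $S$-unimodal maps, it characterizes the Collet--Eckmann condition topologically \cite{NP98}.

\section{The orbit of the turning point}\label{s:orbit}

Define the \emph{depth} $D:=1-\log\kappa\ge1$. From \eqref{eq:g},
\[
|D'(x)|=\frac{\beta(x)}{|x|},\qquad\text{where}\quad\beta(x):=\frac{x\kappa'(x)}{\kappa(x)}=\frac{|x|+\alpha(x)\e}{|x|+\e}.
\]
On each side of $0$, the function $\beta$ is monotone and lies between $1$ and $\alpha$. Taking $b\sqrt\e\le1$, we have
\begin{equation}\label{eq:beta}
\beta\ge b/2\ \text{ on }(0,\e],\qquad 1/2\le\beta(x)\le2\ \text{ for }|x|\ge\sqrt\e.
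\end{equation}
Moreover, for some $M_0$ depending only on $A$ and $\e$,
\begin{equation}\label{eq:D}
D(x)\le1+b\log\frac1{|x|},\qquad\Big|D(x)-\alpha(x)\log\frac1{|x|}\Big|\le M_0.
\end{equation}

\subsection{The combinatorics}
Let $\xi_-\colon[-1,t]\to[-1,0]$ and $\xi_+\colon[-1,t]\to[0,1]$ be the inverse branches of $g$. As $\e\to0$, they converge to $y\mapsto\pm(1-y)/2$ in $C^2([-1,4/5])$, uniformly in $t\in[1-\e,1]$. For small $\e$ this has two consequences.

First, $\xi_-$ contracts $[-1,4/5]$ into itself and fixes $-1$. So on this interval the maps $\Phi_n:=\xi_+\circ\xi_-^n$, $n\ge0$, satisfy
\begin{equation}\label{eq:Phi}
\Phi_n(-1)=1,\qquad|\Phi_n'|\le(3/5)^n,\qquad|\Phi_n''/\Phi_n'|\le1/2.
\end{equation}
Since $\xi_-(U)$ meets $U$, the intervals $\Phi_n(U)$ cover $[1/2,1)$.

Second, write $A=2^{j-10}$. The two maps $\xi_-\circ\xi_+^{j}$ and $\xi_-\circ\xi_+^{j+1}$ are defined on $U$ and have opposite orientations. If $\omega$ is either of them, then
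\begin{equation}\label{eq:omega}
\omega(U)\subset[-0.34,-0.33],\qquad2^{-13}\le A|\omega'|\le2^{-10},\qquad\cN(\omega)\le1/10.
\end{equation}

Call an integer $k\ge0$ \emph{thin} if $k\equiv3\pmod4$, and \emph{thick} otherwise. Put $i(k):=k-2$ for thin $k$ and $i(k):=k$ for thick $k$. Note that $i(k)$ is always thick. Put $\Psi_0:=\Phi_N\circ\xi_+|_U$.

\begin{lemm}\label{lemm:comb}
For large $N$ there is $t\in(1-\e,1)$ for which there are, for all $k\ge0$, diffeomorphisms $\Psi_k\colon U\to V_k$ and $\sigma_k\colon U\to\sigma_k(U)\subset(-1/4,0)$, points $z_k\in[-1/4,1/4]$, and integers $n_k\le M2^k$, such that:
\begin{itemize}
\item[(a)] $\Psi_{k+1}=\Psi_k\circ\sigma_k$ and $\Psi_k(z_k)=t$.
\item[(b)] $g^{n_k-1}\circ\Psi_k=\mathrm{id}$, and $0\notin g^n(V_k)$ for $0\le n<n_k-1$.
\item[(c)] $\cN(\Psi_k)\le1$, and $\Psi_k$ is decreasing exactly when $k$ is thin.
\item[(d)] $g\circ\sigma_k=\Psi_{i(k)}\circ\omega$ for one of the two maps $\omega$, and $C^{-1}\le|\sigma_k'/\sigma_k|\le1/25$.
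\end{itemize}
\end{lemm}

\begin{proof}
We construct nested compact intervals $P_k$ of parameters. For $t\in P_k$, the maps $\Psi_0,\dots,\Psi_k$, $\sigma_0,\dots,\sigma_{k-1}$ and the points $z_0,\dots,z_k$ will be defined, depend continuously on $t$, and have the stated properties. In addition, $t\mapsto z_k$ will map $P_k$ onto $[-1/4,1/4]$. Any $t\in\bigcap_kP_k$ then works.

The map $\Psi_0$ is increasing and satisfies (b) and (c), with $n_0=N+3$. For large $N$, \eqref{eq:Phi} gives $V_0\subset(1-\e,1)$. So $t$ lies below $V_0$ when $t=1-\e$, and above it when $t=1$. Let $P_0$ be an interval of parameters along which $t$ stays in $\Psi_0([-1/4,1/4])$ and passes from one endpoint to the other.

Suppose $P_k$ is constructed. Let $t\in P_k$ and $i:=i(k)$. As $\Psi_i$ is increasing and $\omega(U)$ lies to the left of $z_i$, we have $\Psi_i(\omega(U))\subset[t-|V_0|,t)$. So we may define
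\[ \sigma=\sigma_k:=\xi_-\circ\Psi_i\circ\omega,\qquad\Psi_{k+1}:=\Psi_k\circ\sigma, \]
choosing $\omega$ to give $\Psi_{k+1}$ the required orientation. Then (b) holds, with $n_k<n_{k+1}\le2n_k+j+2$. We have
\begin{equation}\label{eq:sigma}
(1+t)\,\kappa\circ\sigma=\Psi_i(z_i)-\Psi_i\circ\omega\le|V_0|=o(1).
\end{equation}
Hence $\sigma=o(1)$. As $x\to0^-$ we have $\beta(x)\to a$ and $x\kappa''(x)/\kappa'(x)\to a-1$. Therefore $a\le\beta\le2a$ and $|x\kappa''/\kappa'|\le2$ on $\sigma(U)$. Let $q_i$ be the function in \eqref{eq:q} for $\Psi_i$ and $z_i$. The logarithmic derivative of \eqref{eq:sigma} gives
\[
\left|\frac{\sigma'}{\sigma}\right|=\frac{(q_i\circ\omega)\,|\omega'|}{(\beta\circ\sigma)\,|\omega-z_i|}.
\]
Since $0.08\le|\omega-z_i|\le1$, (d) follows from \eqref{eq:omega}. Differentiating $g\circ\sigma=\Psi_i\circ\omega$ twice, we get
\[
\cN(\sigma)\le\cN(\omega)+\cN(\Psi_i)\sup|\omega'|+2\sup|\sigma'/\sigma|\le1/2.
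\]
So $\cN(\Psi_{k+1})\le\cN(\sigma)+\cN(\Psi_k)\sup|\sigma'|\le1$.

Finally, $z_k$ takes both values $\pm1/4$ on $P_k$, while the interval $\sigma([-1/4,1/4])$ moves continuously inside $(-1/4,0)$. Let $P_{k+1}\subset P_k$ be an interval along which $z_k$ stays in it and passes from one endpoint to the other. Put $z_{k+1}:=\sigma^{-1}(z_k)$.
\end{proof}

Fix this $t$. Then $g^{n_k}(0)=z_k=\sigma_k(z_{k+1})<0$. By (d), and since $|z_{k+1}|\le1/4$,
\begin{equation}\label{eq:space}
|\sigma_k(U)|\asymp|z_k|,\qquad\dist(z_k,\partial\sigma_k(U))\asymp|z_k|.
\end{equation}

\subsection{Diameter estimates}
Let $L_k$ be the common depth of the two preimages of $\min V_k$. The sequence $(L_k)$ is increasing. By (c), $t-\min V_k\asymp|V_k|$, so $L_k=-\log|V_k|+O(1)$. In particular, $L_0\to\infty$ as $N\to\infty$.

\begin{lemm}\label{lemm:scales}
If $k$ is thick, then $A\le L_{k+1}/L_k\le2A$ and $\log(1/|z_k|)\ge L_k$. If $k$ is thin, then $\log(1/|z_k|)\le L_k$ and
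\[
1+\frac1{2A}\le\frac{L_{k+1}}{L_k}\le1+\frac1A,\qquad D(z_k)\le A^{-2}L_k,\qquad L_{k+5}<D(|z_k|)\le2A^3L_k.
\]
For every $k$ we have $L_k\ge A^{3k/4}\ge16^k$.
\end{lemm}

\begin{proof}
By \eqref{eq:sigma}, $D(z_k)=L_{i(k)}+O(1)$. So \eqref{eq:D} gives
\[ \log(1/|z_k|)=(A+o(1))L_{i(k)},\qquad D(|z_k|)=(2A^5+o(1))L_{i(k)}. \]
By \eqref{eq:space}, $|V_{k+1}|\asymp|z_k||V_k|$, and so $L_{k+1}=L_k+(A+o(1))L_{i(k)}$. For thick $k$ this reads $L_{k+1}/L_k=A+1+o(1)$. For thin $k$ it follows that $L_{i(k)}/L_k=(A+1)^{-2}+o(1)$, whence
\[
\frac{L_{k+1}}{L_k}=1+\frac{A}{(A+1)^2}+o(1),\qquad\frac{D(|z_k|)}{L_k}=\frac{2A^5}{(A+1)^2}+o(1).
\]
In this case $L_{k+5}/L_k\le(A+2)^3(1+1/A)^2$, which is less than $2A^5/(A+1)^2$ for large $A$. For the last assertion, at least $3k/4$ of the integers $0,\dots,k-1$ are thick.
\end{proof}

\section{The induced map}\label{s:induced}

Our reference measure is $m:=w\,dx$, where $w:=D^{-5/4}|D'|$. It is finite, whereas $D^{1/4}\,dm=|D'|D^{-1}dx$ is infinite. For small $\e$,
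\begin{equation}\label{eq:w}
w(x)\ge C^{-1}|x|^{-1/2}\ \text{ for all }x,\qquad w(x)\le2/|x|\ \text{ for }|x|\ge\sqrt\e.
\end{equation}
Indeed, for $|x|\ge\sqrt\e$ we use \eqref{eq:beta}, which also gives $D(x)\le1+2\log(1/|x|)$. For $|x|<\sqrt\e$ we use $w(x)\ge a|x|^{-1}(1+b\log(1/|x|))^{-5/4}$.

The function $|x|D(x)^{5/4}$ increases with $|x|$ wherever $D>5b/4$. Hence $1/w=|x|D^{5/4}/\beta$, extended by $0$ at $0$, is continuous and of bounded variation.

Put
\[ \|\varphi\|:=\Var_I\varphi+\int|\varphi|D^{1/4}\,dm. \]
If this is finite then $\inf|\varphi|=0$, so $\sup|\varphi|\le\|\varphi\|$. Let $\cB\subset L^1(m)$ consist of the classes having such a representative, normed by the infimum over representatives. By Helly's theorem and Fatou's lemma, $\cB$ is a Banach space whose closed unit ball is compact in $L^1(m)$. It is dense in $L^1(m)$.

A \emph{branch} is an interval $Z$ together with a \emph{time} $n\ge1$ such that $0\notin g^i(\overline Z)$ for $0\le i<n$. Its \emph{weight} is the function $G_Z$ that vanishes outside $g^n(Z)$ and satisfies
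\[ G_Z(g^n(x))=\frac{w(x)}{|(g^n)'(x)|\,w(g^n(x))}\qquad\text{for }x\in Z. \]
We will partition $I\setminus\{0\}$ into branches whose weights have small norm.

\subsection{Branches near the turning point}
Let $Z_k^-$ and $Z_k^+$ be the left and right components of $\{L_k<D\le L_{k+1}\}$. Both are branches with time $n_k$, and they have the same image $Y_k$. Up to endpoints, $Y_k$ is the left component of $U\setminus\sigma_k(U)$ if $k$ is thick, and the right component if $k$ is thin.

\begin{lemm}\label{lemm:deep}
For every $k\ge0$ we have $\|G_{Z_k^\pm}\|\le1/12$.
\end{lemm}

\begin{proof}
Write $G$, $Y$, $z$ for $G_{Z_k^\pm}$, $Y_k$, $z_k$. The point of $Z_k^\pm$ that is mapped to $u\in Y$ has depth
\[ E(u):=1-\log\frac{\Psi_k(z)-\Psi_k(u)}{1+t}=L_k-\log|u-z|+O(1). \]
The function $E$ is monotone, takes values in $[L_k,L_{k+1}]$, and satisfies
\begin{equation}\label{eq:E}
|E'(u)|=\frac{q_k(u)}{|u-z|}.
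\end{equation}
Therefore, on $Y$,
\begin{equation}\label{eq:G}
G=q_k\cdot\frac{|u|}{|u-z|}\cdot\frac1\beta\cdot\Big(\frac DE\Big)^{5/4},\qquad
GD^{1/4}\,dm=\Big(\frac DE\Big)^{1/4}\frac{|E'|}{E}\,du.
\end{equation}
By \eqref{eq:space}, $|u-z|\ge C^{-1}|z|$ on $Y$. So $|u|/|u-z|$ is at most $C$, and it is monotone on each component of $Y\setminus\{0\}$. We show that $[G]_Y$ and $\int GD^{1/4}dm$ are both at most $CA^{-1/4}\log A+o(1)$, which proves the lemma.

\smallskip\noindent\textbf{Case 1: $k$ is thick.} Here $u<z<0$, so $E(u)\ge L_k+\log(1/|u|)-C$. By \eqref{eq:D}, for large $N$ the ratio $R:=D/E$ is at most $a$ on $Y$. Both $D$ and $E$ increase on $Y$, so $R'\ge-aE'/E$. The negative variation of $R$ is thus at most $a\log(2A)$. It follows that $[R]_Y\le Ca\log A$ and $[R^{5/4}]_Y\le Ca^{5/4}\log A$. As $[1/\beta]_Y\le2A$, we get $[G]_Y\le CA^{-1/4}\log A$. By \eqref{eq:G}, the integral is at most $a^{1/4}\log(2A)$.

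\smallskip\noindent\textbf{Case 2: $k$ is thin.} Cut $Y$ at the points $0<|z|<\e$ into four intervals $J_1,\dots,J_4$, from left to right, sharing their common endpoints. On $J_1$ and $J_2$, $G$ is $q_k$ times the monotone functions $|u-z|^{-1}$, $1/\beta$, $E^{-5/4}$ and $|u|D^{5/4}$. On $J_3$ and $J_4$, it is $q_k$ times the monotone functions $u/(u-z)$, $1/\beta$, $E^{-5/4}$ and $D^{5/4}$. By \eqref{eq:beta} and Lemma \ref{lemm:scales},
\begin{align*}
[G]_{J_1}&\le CA\,(D(z)/L_k)^{5/4}\le CA^{-3/2},\\
[G]_{J_2}+[G]_{J_3}&\le Cb^{-1}(D(|z|)/L_k)^{5/4}\le CA^{-4}A^{15/4}=CA^{-1/4},\\
[G]_{J_4}&\le C(D(\e)/L_k)^{5/4}=o(1).
\end{align*}
The integral over $J_3\cup J_4$ is at most $(2A^3)^{1/4}\log(L_{k+1}/L_k)\le CA^{-1/4}$. By \eqref{eq:D}, \eqref{eq:E} and Jensen's inequality, the integral over $J_1\cup J_2$ is at most
\[
\frac{C}{L_k^{5/4}|z|}\int_0^{|z|}\Big(1+b\log\frac1u\Big)^{1/4}du\le\frac{C(1+b+bL_k)^{1/4}}{L_k^{5/4}}=o(1).\qedhere
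\]
\end{proof}

\subsection{The remaining branches}

\begin{lemm}\label{lemm:outer}
The compact set $K:=\{D\le L_0\}$ has a finite partition into nondegenerate branches $Z$ with $\|G_Z\|\le1/12$.
\end{lemm}

\begin{proof}
We claim that for each $x\in K$ there is $n\ge1$ with $g^i(x)\ne0$ for $i<n$ and
\begin{equation}\label{eq:expand}
|(g^n)'(x)|\,w(g^n(x))\ge100\,w(x),
\end{equation}
where $w(0):=+\infty$. Below, $\delta$, $\delta'$ and $n'$ are absolute constants, so we may assume that $\e$ is small in terms of them.

Suppose first that $|x|\le\delta$. Then $D(x)\ge\frac12\log(1/\delta)$ by \eqref{eq:beta}. As $x\in K$, we have $g(x)\le\min V_0$. By \eqref{eq:Phi}, $1-t\le C(t-\min V_0)$. Hence
\[ 1-g(x)\le C(t-g(x))\le C\kappa(x). \]
For small $\delta$ it follows that $g(x)\in[1/2,1)$, so $g(x)=\Phi_l(u)$ for some $l\ge0$ and $u\in U$. By \eqref{eq:Phi} again, $|\Phi_l'(u)|\le C(1-g(x))\le C\kappa(x)$. With $n:=l+2$ we obtain
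\[ |(g^n)'(x)|\ge C^{-1}|\kappa'(x)|/\kappa(x)=C^{-1}D(x)^{5/4}w(x). \]
Since $w\ge C^{-1}$, this gives \eqref{eq:expand} once $\delta$ is small enough.

Suppose now that $|x|>\delta$, so that $w(x)\le2/\delta$. Given $\delta'<\delta$ and $n'$, let $n$ be the smaller of $n'$ and the first entry time of $x$ to $(-\delta',\delta')$. Outside this interval $|g'|\ge3/2$. So by \eqref{eq:w}, the left side of \eqref{eq:expand} is at least $C^{-1}\min\{(\delta')^{-1/2},(3/2)^{n'}\}$. We choose $\delta'$ and $n'$ to make this exceed $200/\delta$. The claim is proved.

Let $Z$ be any interval in a small neighborhood of $x$, with the time $n$ of the claim. On $g^n(Z)$, the weight $G_Z$ is the product of $1/w$ and a fixed $C^1$ function. This product is continuous and of bounded variation, and it is at most $1/100$ at $g^n(x)$. Also, $D^{1/4}$ is Lebesgue integrable. So $\|G_Z\|\le1/12$ if the neighborhood is small enough. The lemma follows by compactness.
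\end{proof}

Lemmas \ref{lemm:deep} and \ref{lemm:outer} give a locally finite partition of $I\setminus\{0\}$ into branches. Let $\tau(x)$ be the time of the branch containing $x$, and put $F(x):=g^{\tau(x)}(x)$. If the orbit of $x$ avoids $0$, then
\begin{equation}\label{eq:F}
|(F^r)'(x)|\,w(F^r(x))\ge12^rw(x)\qquad\text{for all }r\ge0.
\end{equation}

\begin{lemm}\label{lemm:LY}
The transfer operator $\cL$ of $F$ with respect to $m$ satisfies \eqref{eq:LY}.
\end{lemm}

\begin{proof}
We have $\cL\varphi=\sum_ZG_Z\cdot\varphi\circ(F|_Z)^{-1}$. The term of $Z$ has norm at most
\[ \|G_Z\|\sup_Z|\varphi|+\sup G_Z\cdot\Var_Z\varphi\le\tfrac1{12}[\varphi]_Z. \]
For the finitely many $Z\subset K$, use $[\varphi]_Z\le2\Var_Z\varphi+m(Z)^{-1}\|\varphi\|_{L^1(m)}$. For the others, note that the interval $J=Z_k^\pm\cup Z_{k+1}^\pm$ satisfies $\int_JD^{1/4}dm=\log(L_{k+2}/L_k)\ge1$. So $\sup_J|\varphi|\le\Var_J\varphi+\int_J|\varphi|D^{1/4}dm$, and therefore $\sum_{k,\pm}[\varphi]_{Z_k^\pm}\le3\|\varphi\|$. Altogether, $\|\cL\varphi\|\le\frac5{12}\|\varphi\|+M\|\varphi\|_{L^1(m)}$.
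\end{proof}

\section{Proof of Proposition \ref{prop:1}}\label{s:p1}

By Lemmas \ref{lemm:ITM} and \ref{lemm:LY}, $F$ has an invariant probability $\nu=\rho\,m$, and the density $\rho$ of any such measure lies in $\cB$. Call a nondegenerate interval \emph{charged} if on it $\nu$ dominates a positive multiple of Lebesgue measure.

\begin{lemm}\label{lemm:charged}
Every charged interval contains in its interior an iterated preimage of $0$ under $g$. For all large $k$, the interval $Y_k$ is charged. The fixed space of $\cL$ is spanned by $\rho$, and $\nu$ is ergodic.
\end{lemm}

\begin{proof}
Suppose that an open charged interval $J$ contains no iterated preimage of $0$. Lebesgue almost every point of $J$ is recurrent for $F$, hence for $g$, hence for every iterate of $g$. Choose $p\ge1$ with $g^p(J)\cap J\ne\emptyset$. Then $\bigcup_{i\ge0}g^{pi}(J)$ is an interval without iterated preimages of $0$, so $g^{2p}$ is an increasing map of it into itself. Recurrent points of such a map are fixed. Thus $g^{2p}$ is the identity on $J$, which contradicts \eqref{eq:F}.

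Since $\rho$ has bounded variation and $w\ge C^{-1}$, there is an open charged interval $J$. Take $x\in J$ and $n$ with $g^n(x)=0$ and $g^i(x)\neq0$ for $i<n$. By the definition of a branch, the $F$-orbit of a point close to $x$ cannot jump over the time $n$. As the partition is locally finite, there is $r$ such that $F^r=g^n$ on a small interval $(x,x')\subset J$. There this map is a diffeomorphism with bounded derivative. By invariance of $\nu$ its image, a one-sided neighborhood of $0$, is charged. For every large $k$ this neighborhood contains $Z_k^+$ or $Z_k^-$. Applying $F$, we find that $Y_k$ is charged.

Taking $k$ thin shows that $(0,1/2)$ is charged. Taking $k$ thick shows that so is every compact subinterval of $(-1/2,0)$. This applies to every invariant density, so each nonzero nonnegative fixed point of $\cL$ is positive almost everywhere on $U$. The positive and negative parts of a real fixed point are fixed, so one of them vanishes. Hence the only fixed point with zero integral is $0$. This gives the last two assertions.
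\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}]
On $Z_k^\pm$ we have $\tau=n_k\le M2^k\le MD^{1/4}$, by Lemma \ref{lemm:scales}. On $K$ the function $\tau$ is bounded. Since $\rho\in\cB$, it follows that $\bar\tau:=\int\tau\,d\nu$ is finite. Therefore
\[ \mu:=\frac1{\bar\tau}\sum_{n\ge0}g^n_*\big(\nu|_{\{\tau>n\}}\big) \]
is an ergodic absolutely continuous invariant probability for $g$, and $\nu\le\bar\tau\mu$.

The density of $\mu$ is positive almost everywhere on $U$, hence on $U\cup g(U)\supset[0,t]$, hence on $g([0,t])=[g(t),t]$. Since $t\in V_0$, the point $g(t)$ is close to the repelling fixed point $-1$, so $g^2(t)>g(t)$. Thus $[g(t),t]$ is forward invariant, and by ergodicity it has full measure.

Let $\Omega$ be as in (i). Then $\nu(\Omega)=1$, and $F^{-1}(\Omega)=\Omega$ up to a countable set. So $m(\Omega)=\int_\Omega\cL^i1\,dm$ for all $i$. The averages of the $\cL^i1$ converge to $m(I)\rho$, whence $m(\Omega)=m(I)$.

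To prove (ii), note that iterated preimages of $0$ are dense in $U$, by Lemma \ref{lemm:charged}. Almost every orbit enters the interior of $U$, so almost every point is determined by its itinerary. Hence Lemma \ref{lemm:upper} applies to $(g,\mu)$ and to $(f,h_*\mu)$, which have the same entropy. For $\nu$-almost every $x$ we have $|F^r(x)|\ge1/4$ for infinitely many $r$. Along these, \eqref{eq:F} and Birkhoff's theorem for $\tau$ give $\chi_g^+(x)\ge(\log12)/\bar\tau>0$.
\end{proof}

\section{Proof of Proposition \ref{prop:2}}\label{s:p2}

For $r\ge0$, let $H_r$ be the interval $\{D>A^{3r}\}$ around $0$.

\begin{lemm}\label{lemm:tail}
For every $r\ge0$ we have $\nu(H_r)\ge M^{-1}A^{-11r/10}$.
\end{lemm}

\begin{proof}
For thin $k$, let $\theta_k$ be the essential infimum on $Z_k^+$ of the density of $\nu$ with respect to $|D'|\,dx$. Since $(0,1/2)$ is charged, $\theta_3>0$. The inequality $L_{k+5}<D(|z_k|)$ of Lemma \ref{lemm:scales} gives
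\[ Z_{k+4}^+\subset(|z_k|,1/2)\subset F(Z_k^+). \]
The map $F$ carries $|D'|\,dx$ on $Z_k^+$ to $|E'|\,du$ on $Y_k$. By \eqref{eq:E}, for $u\in Z_{k+4}^+$,
\[ \frac{|E'(u)|}{|D'(u)|}=\frac{q_k(u)\,u}{(u+|z_k|)\,\beta(u)}\ge\frac1{2eb}\ge\frac1{11A^4}. \]
By invariance, $\theta_{k+4}\ge\theta_k/(11A^4)$. Now let $k=4r+3$. Then $L_k\ge A^{3r}$, so $Z_k^+\subset H_r$ and
\[ \nu(H_r)\ge\theta_k(L_{k+1}-L_k)\ge\theta_3(11A^4)^{-r}\,\frac{A^{3r}}{2A}=\frac{\theta_3}{2A}(11A)^{-r}. \]
It remains to take $A\ge11^{10}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
For thick $k$ we have $-\log|g^{n_k}(0)|\ge16^k$ and $n_k\le M2^k$. This settles the case $x=0$.

By Lemmas \ref{lemm:ITM} and \ref{lemm:charged}, the range of $\mathrm{Id}-\cL$ has codimension one in $\cB$. So it is the space of functions with zero integral. Put $\varphi:=1_{H_r}-\nu(H_r)$. The function $\varphi\rho$ has zero integral and norm at most $4\|\rho\|$. By the open mapping theorem, $\varphi\rho=\zeta-\cL\zeta$ with $\|\zeta\|\le M$, where $M$ is independent of $r$. Hence, for every $n$,
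\[
\Big|\sum_{i=1}^n\int\varphi\cdot\varphi\circ F^i\,d\nu\Big|=\Big|\int\varphi\cdot(\cL\zeta-\cL^{n+1}\zeta)\,dm\Big|\le2M.
\]
So the variance of $\sum_{i=1}^n1_{H_r}\circ F^i$ is at most $(1+4M)n$, while its mean is $n\nu(H_r)$. Take $n:=\lceil A^{5r/2}\rceil$. By Chebyshev's inequality and Lemma \ref{lemm:tail},
\[
\nu\{x:F^i(x)\notin H_r\text{ for }1\le i\le n\}\le\frac{1+4M}{n\,\nu(H_r)^2}\le M'A^{-3r/10}.
\]
By the Borel--Cantelli lemma, for $\nu$-almost every $x$ and all large $r$ there is $i\le\lceil A^{5r/2}\rceil$ with $D(F^i(x))>A^{3r}$. Thus $\limsup_iD(F^i(x))/i=+\infty$. As $\tau$ is integrable, Birkhoff's theorem gives $\limsup_nD(g^n(x))/n=+\infty$. This property is $g$-invariant, so it holds $\mu$-almost everywhere. We conclude by \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The regularity of $f$ was checked in \S\ref{ss:example}. Put $\tilde\mu:=h_*\mu$. For $\mu$-almost every $x$, \eqref{eq:chain} and Propositions \ref{prop:1} and \ref{prop:2} give $\chi_f^+(h(x))=\ent(\tilde\mu)>0$ and
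\[ \chi_f^-(h(x))\le\chi_g^+(x)+b\liminf_{n\to\infty}\tfrac1n\log|g^n(x)|=-\infty. \]
Item (4) holds at $h(x)$ and at $0$ by Proposition \ref{prop:2}, and $h(x)$ is generic for $\tilde\mu$ by ergodicity. Outside the countable set of iterated preimages of $0$, each of these properties holds for $x$ exactly when it holds for $g(x)$. By Proposition \ref{prop:1}(i), they hold Lebesgue almost everywhere.

If $\log|y|$ were $\tilde\mu$-integrable, Birkhoff's theorem would give $\frac1n\log|f^n(y)|\to0$ almost everywhere, contrary to (4). This proves (3). Near $0$ we have $\log|f'(y)|\ge-\ell^+\log|y|-M$, so the positive part of $\log|f'|$ has infinite integral. When $f(y)$ is near $0$, \eqref{eq:chain} gives $\log|f'(y)|\le\frac b{b+1}\log|f(y)|+M$. By invariance of $\tilde\mu$, the negative part has infinite integral too. This proves (1).
\end{proof}

\section{Proof of Proposition \ref{prop:3}}\label{s:p3}

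Write $c_i:=T^i(0)$, $x_i:=T^i(x)$ and $\gamma:=\log_\lambda2$. By the triangle inequality,
\begin{equation}\label{eq:tri}
|x-y|\le\lambda^{-L}\quad\Longrightarrow\quad\psi(y)\ge\psi_L(x)-\gamma.
\end{equation}
Condition (i) is an analogue of an estimate that holds for rational maps \cite{DPU96}. The counting argument in (i)$\Rightarrow$(iv) is that of Przytycki and Rohde \cite{PR98}.

\begin{proof}[Proof of Proposition \ref{prop:3}]
(i)$\Rightarrow$(ii). Integrating and letting $n\to\infty$ gives $\int\psi\,d\mu\le M$ for every invariant probability $\mu$ on $I$.

\smallskip
(ii)$\Rightarrow$(iii). Let $J\subset X^0$ be an interval. If both $J$ and $T^p(J)$ contain $0$, then $T^{2p}(J)=X^0$. Otherwise $|T^{2p}(J)|\ge\frac12\lambda^{2p}|J|$, where $\frac12\lambda^{2p}>1$. So for large $n$ there is $l$ with $n\le l\le Mn$ such that $T^l$ maps $[-\lambda^{-2n},\lambda^{-2n}]$ onto $X^0$. This interval then contains a point $y$ with $T^l(y)=y$, and $|T^i(y)-c_i|\le\lambda^{-n}$ for $i\le n$. Applying (ii) to the orbit of $y$ and using \eqref{eq:tri}, we find $M_1$ such that
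\begin{equation}\label{eq:trunc}
\sum_{i=1}^n\psi_n(c_i)\le M_1n\qquad\text{for all }n.
\end{equation}

We now remove the truncation. Suppose that $\psi(c_k)\ge2sk$ for positive integers $s$ and $k$. From $|c_{(i+1)k}-c_{ik}|\le\lambda^{ik}|c_k|$ we get $|c_{ik}|\le\lambda^{-sk}/(\lambda-1)$ for $1\le i\le s$. Put $\gamma':=-\log_\lambda(\lambda-1)\geq0$. Then \eqref{eq:trunc} with $n=sk$ gives $s(sk-\gamma')\le M_1sk$, so $s\le M_1+\gamma'$. Hence there is an integer $R$ with $\psi(c_k)\le Rk$ for all $k$. Using \eqref{eq:trunc} with $Rn$ in place of $n$, we obtain $\sum_{i=1}^n\psi(c_i)\le M_1Rn$.

\smallskip
(iii)$\Rightarrow$(i). Let $\Lambda$ be the supremum in (iii), and put $p_i:=\psi_n(x_i)$. Going through $k=0,\dots,n-1$ in order, mark $k$ unless there is a marked $i<k$ with $k+p_k/2\le i+p_i$. In the latter case, assign $k$ to one such $i$. For marked $k$, the intervals $[k+p_k/2,k+p_k]$ are disjoint and lie in $[0,2n]$. So the marked $p_k$ add up to at most $4n$.

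If $k$ is assigned to $i$, then $k-i\le p_i$ and $|x_k-c_{k-i}|\le\lambda^{k-i-p_i}\le\lambda^{-p_k/2}$. By \eqref{eq:tri}, $p_k\le2\psi(c_{k-i})+2\gamma$. So the $p_k$ assigned to $i$ add up to at most $2(\Lambda+\gamma)p_i$. Thus (i) holds with $M=4+8(\Lambda+\gamma)$.

\smallskip
(i)$\Rightarrow$(iv). By (ii), $0$ is not periodic. Fix $k$ with $\lambda^{k/2}\ge2$. There is $r_0\in(0,1)$ such that, for an interval $J$ with $|J|\le r_0$, at most one of $J,\dots,T^{k-1}(J)$ contains $0$. Hence $|T^l(J)|\ge\frac12\lambda^l\min\{|J|,r_0\}$ for every interval $J$ and every $l\le k$. Take $r:=r_0/8$. Pulling back in blocks of length $k$ gives $|W_i^l(x)|\le\lambda^{-(l-i)/2}$ for all $i<l$. So $0\in W_i^l(x)$ implies $l-i\le2\psi(x_i)$. By (i), there are at most $2Mn$ such pairs $i<l\le n$. Therefore at least half of the integers in $[1,n]$ are $4M$-good times for $x$.

\smallskip
(iv)$\Rightarrow$(i). We may assume $r<1$. For $i<n$, put $p_i:=\max\{0,\psi_n(x_i)-1+\log_\lambda r\}$. Let $Q_i$ be the set of integers $l\in(i,i+p_i]$ such that $l-i$ is a $d$-good time for $x_i$. It has at least $p_i/P-1$ elements. If $l\in Q_k$, then $|x_k|<r\lambda^{-(l-k)}$, so $0\in W_k^l(x)$. Considering the least $i$ with $l\in Q_i$, we see that each $l$ belongs to at most $d$ of these sets. All of them lie in $[1,2n]$. Hence $\sum_{i<n}(p_i/P-1)\le2dn$, which gives (i).
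\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $v:=-\log|h'|$. By non-flatness, $M^{-1}\psi-M\le v\le M\psi+M$. The chain rule gives
\begin{equation}\label{eq:cob}
\log|(f^n)'(h(x))|=n\log\lambda+v(x)-v(T^n(x)).
\end{equation}
Since $T(0)\ne0$, the function $\min\{v,v\circ T\}$ is bounded. So the positive and negative parts of $\log|f'|\circ h$ differ by bounded amounts from $v$ and $v\circ T$, respectively. Thus, for a non-atomic $T$-invariant probability $\mu$, the exponent of $h_*\mu$ is not defined exactly when $\int\psi\,d\mu=+\infty$. Proposition \ref{prop:3} and the first step of its proof now give (1)$\Rightarrow$(2)$\Leftrightarrow$(3). An ergodic measure with infinite support has no atoms, so (4)$\Rightarrow$(1).

We prove (2)$\Rightarrow$(4) by a Baire argument of the kind used in \cite{Sig74,Sun}. By Proposition \ref{prop:3}, $\int\psi\,d\mu$ is unbounded on $\cM$. A countable convex combination yields $\mu_\infty\in\cM$ with $\int\psi\,d\mu_\infty=+\infty$. The set $\cM_\eta:=\{\mu\in\cM:\ent(\mu)\ge\eta\}$ is compact, and the measures of entropy greater than $\eta$ are dense in it. Each of the following properties defines a $G_\delta$ subset of $\cM_\eta$: infinite integral of $\psi$, full support, ergodicity, and entropy equal to $\eta$.

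Each of these subsets is dense. Indeed, let $\ent(\mu)>\eta$. For the first two, mix $\mu$ with a small multiple of $\mu_\infty$, or of a measure of full support. For the third, use the approximation in \S\ref{ss:tent}. For the fourth, take a periodic measure near $\mu$, and the point of entropy $\eta$ on the segment joining them. By Baire's theorem some measure has all four properties, and its image under $h$ is as required.

Condition (2) says that a sequence of continuous functions of $\lambda$, with values in $[0,+\infty]$, has infinite supremum. So it defines a $G_\delta$ set. This set is dense because it contains every slope for which $0$ is periodic.

Finally, let $\mu$ be an ergodic probability for $T$ with entropy $\eta>0$. By \eqref{eq:cob}, it suffices to prove that $\psi(x_n)/n\to0$ almost everywhere. Fix $\theta>0$, and take $\delta>0$ with $(1+\theta)(\eta-\delta)>\eta+\delta$. Let $B_n(x,r)$ denote the Bowen ball. By the Brin--Katok theorem \cite{BK83}, almost every point lies in one of countably many sets of the form
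\[
\Gamma=\{x:\ e^{-n(\eta+\delta)}\le\mu(B_n(x,r))\le\mu(B_n(x,2r))\le e^{-n(\eta-\delta)}\text{ for all }n\ge n_0\}.
\]
Put $\Gamma_n:=\{x\in\Gamma:\psi(x_n)\ge2\theta n\}$. For $n\ge n_0$, a maximal $(n,2r)$-separated subset of $\Gamma_n$ has at most $e^{n(\eta+\delta)}$ points. The orbits of any two points of $\Gamma_n$ are within $2\lambda^{-\theta n}$ of each other from time $n$ to time $n+\lfloor\theta n\rfloor$. So, for large $n$, the balls $B_{n+\lfloor\theta n\rfloor}(\cdot,2r)$ centered at the points of this subset cover $\Gamma_n$. Hence $\mu(\Gamma_n)$ decays exponentially. By the Borel--Cantelli lemma, $\limsup_n\psi(x_n)/n\le2\theta$ almost everywhere, and $\theta$ was arbitrary.
\end{proof}

\end{document}
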